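\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tb}{\operatorname{top}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\zig}{\operatorname{zig}}
\newcommand{\dist}{\operatorname{dist}}

\title{Topological bounds, small cliques and large odd subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Steiner showed that a topological lower bound of $t$ on the chromatic number of a graph forces an odd clique minor of order $\lfloor t/2\rfloor+1$. We show that in the absence of large cliques the true order is at least stretched exponential in $t$. If the index of the box complex gives the lower bound $t$ and the clique number is $\omega$, then the graph contains a totally odd subdivision of a clique of order at least $\frac{\omega}{2}\exp(c\sqrt{t/\omega})$, where $c>0$ is absolute.

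Consequently, the topological relaxations of Hadwiger's conjecture, of the Odd Hadwiger conjecture and even of Haj\'os' conjecture hold in their exact form for all graphs with $\omega\le\varepsilon t$, where $\varepsilon>0$ is absolute. On triangle-free graphs with no odd $K_h$-minor, whose chromatic number can be linear in $h$, the box complex bound is $O(\log^2h)$. The proof combines graph minor structure theory with Morse theory for an entropy functional.
\end{abstract}

\maketitle

\section{Introduction}

All graphs are finite and simple, and logarithms are natural. A subdivision of $K_t$ is \emph{totally odd} if each of the paths that replace the edges of $K_t$ has odd length. We write $\sigma(G)$ for the largest $t$ such that $G$ contains a totally odd subdivision of $K_t$, and $\omega(G)$ for the clique number. Thus $\omega(G)\le\sigma(G)$. A totally odd subdivision of $K_t$ gives $K_t$ as an odd-minor (see~\cite{geelen} for this notion), and hence also as a minor.

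Three classical conjectures predicted that $\chi(G)\ge t$ forces some form of $K_t$: a minor (Hadwiger~\cite{hadwiger}), an odd-minor (Gerards and Seymour, see~\cite{geelen}), or a subdivision (Haj\'os). All three are now known to be false. Catlin~\cite{catlin} refuted the last one, and Erd\H{o}s and Fajtlowicz~\cite{ef} showed that it fails by a polynomial factor. The Odd Hadwiger conjecture was disproved by K\"uhn, Sauermann, Steiner and Wigderson~\cite{kssw}, and Hadwiger's conjecture by OpenAI~\cite{openai}, although it is true up to a constant factor~\cite{norinsteiner}. In both recent disproofs the chromatic number is large because the independence number is two. It remains to understand which other reasons for a large chromatic number can coexist with the absence of large clique minors.

\medskip
\paragraph{\textbf{Topological lower bounds.}} The best known such reason is the Borsuk--Ulam theorem, which Lov\'asz~\cite{lovasz} brought into graph coloring. Its use for general graphs is based on the following complexes.

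\begin{definition}[Box complexes, cf.~\cite{mz,dm}]
The simplicial complex $\mathsf B_0(G)$ has as faces the sets $(A\times\{+\})\cup(B\times\{-\})$, where $A,B\subseteq V(G)$ and every vertex of $A$ is adjacent to every vertex of $B$. The subcomplex $\mathsf B(G)$ consists of the faces for which $A$ has a common neighbor and $B$ has a common neighbor. Exchanging the signs is a free involution on both complexes.
\end{definition}

The \emph{index} $\ind(X)$ of a space $X$ with an involution is the least $d\ge-1$ for which there is a continuous equivariant map from $X$ to the antipodal sphere $S^d$. We put
\[
\tb(G):=\ind(\mathsf B(G))+2 .
\]
Then $\tb(G)\le\chi(G)$. Moreover, $\tb(G)$ is at least as large as Lov\'asz' connectivity bound, the Dol'nikov--K\v{r}\'{\i}\v{z} bound, and the bounds given by the coindex, the cohomological index and the index of either box complex; see Matou\v{s}ek and Ziegler~\cite{mz} and Daneshpajouh and Meunier~\cite{dm}. Our results therefore apply to each of these. Between $\tb(G)$ and $\chi(G)$ lie two combinatorial parameters, the cross-index bound and the \emph{zig-zag number} $\zig(G)$. The latter is the largest $k$ such that every proper coloring of $G$ with integers admits vertices $z_1,\dots,z_k$ of increasing colors with $z_iz_j\in E(G)$ whenever $i-j$ is odd.

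Simonyi and Tardos~\cite{st}, Simonyi and Zsb\'an~\cite{sz} and Steiner~\cite{steiner} studied what becomes of Hadwiger's conjecture and its odd variant when $\chi(G)$ is replaced by a topological bound. The question behind their work is the following.

\begin{problem}[cf.~\cite{sz,steiner}]\label{prob}
How large an odd clique minor is forced by $\tb(G)\ge t$? In particular, must $G$ contain $K_t$ as an odd-minor?
\end{problem}

Steiner~\cite{steiner} proved that $\zig(G)\ge t$ already forces $K_{\lfloor t/2\rfloor+1}$ as an odd-minor. An odd $K_t$-minor has been found in particular families, namely generalized Mycielski graphs~\cite{sz} and Kneser and Schrijver graphs~\cite{sz,steiner}.

\medskip
\paragraph{\textbf{Our results.}} The topological method is of most interest when it gives much more than the clique number. We show that in this situation the answer to Problem~\ref{prob} is far larger than $t$, even for totally odd subdivisions.

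\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that every graph $G$ with $\tb(G)\ge t$ and clique number $\omega$ satisfies
\[
\sigma(G)\ \ge\ \frac{\omega}{2}\exp\Big(c\sqrt{t/\omega}\Big).
\]
Equivalently, $\tb(G)\le c^{-2}\,\omega\log^2(2\sigma(G)/\omega)$.
\end{theorem}

Since $\frac12\exp(c\sqrt x)\ge x$ for all large $x$, the topological relaxations of all three conjectures hold exactly, unless there is a clique of linear size.

\begin{corollary}\label{cor:exact}
There is an absolute constant $\varepsilon>0$ such that for every $t$, every graph $G$ with $\tb(G)\ge t$ and $\omega(G)\le\varepsilon t$ contains a totally odd subdivision of $K_t$. In particular, it contains $K_t$ as an odd-minor.
\end{corollary}

For bounded clique number, they hold with a very large margin.

\begin{corollary}\label{cor:exp}
For $t\ge2$, every $K_r$-free graph $G$ with $\tb(G)\ge t$ contains a totally odd subdivision of a clique of order at least $\exp(c\sqrt{t/r})$.
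\end{corollary}

Nothing similar is true for the chromatic number: Dvo\v{r}\'ak and Kawarabayashi~\cite{dk} constructed triangle-free graphs of treewidth at most $w$ and chromatic number greater than $w/2$. By Corollary~\ref{cor:exp}, all triangle-free graphs of treewidth at most $w$ satisfy $\tb(G)=O(\log^2w)$.

Theorem~\ref{thm:main} combines two results. The first says that, up to a constant factor, the topological bound is attained on a subgraph whose degrees are polynomial in $\sigma(G)$.

\begin{theorem}\label{thm:local}
There is an absolute constant $C$ such that every graph $G$ has an induced subgraph $G'$ of maximum degree less than $(2\sigma(G))^C$ with $\tb(G)\le190\tb(G')$.
\end{theorem}

The second treats graphs of bounded degree.

\begin{theorem}\label{thm:degree}
Let $\omega\le h\le D$ be positive integers with $D\ge10^5$. If $G$ has maximum degree less than $D$, $\omega(G)\le\omega$ and $\sigma(G)\le h$, then
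\[
\tb(G)=O\big(\omega\log^2(2h/\omega)+\log^2D\big),
\]
with an absolute implied constant.
\end{theorem}

Finally, two examples limit possible improvements. The first shows that the exponent $\frac12$ in Theorem~\ref{thm:main} cannot be raised above $1$. The second shows that the theorem does not extend to the zig-zag number, so that the route taken in~\cite{steiner} cannot lead to it.

\begin{proposition}\label{prop:examples}
\leavevmode
\begin{enumerate}
\item For all positive integers $a,k$ there is a graph with clique number $\omega=2a$, with $\tb(G)\ge t:=a(k+1)$, and with at most $\omega\,2^{6t/\omega}$ vertices.
\item For every sufficiently large $r$ there is a triangle-free graph on $3r^6$ vertices with $\zig(G)\ge r/4$.
\end{enumerate}
\end{proposition}

We do not settle the second question of Problem~\ref{prob} for graphs with a clique of order greater than $\varepsilon t$. We also do not determine the best exponent in Theorem~\ref{thm:main}, or whether the theorem extends to the cross-index.

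\medskip
\paragraph{\textbf{Related methods.}} The proof of Theorem~\ref{thm:local} uses the structure theory for excluded minors and subdivisions, and it is essential that this theory now has polynomial bounds~\cite{gsw,ew}. Our treatment of parity follows Geelen, Gerards, Reed, Seymour and Vetta~\cite{geelen} and Kang and Oum~\cite{ko}. Decompositions into minor-free and nearly bipartite pieces go back to Demaine, Hajiaghayi and Kawarabayashi~\cite{dhk}.

For Theorem~\ref{thm:degree}, we enclose the box complex in a superlevel set of a function that is concave in all but a few directions. Bounding homotopy dimension through a Hessian is the method of Andreotti and Frankel, see~\cite[\S7]{milnor}. Playing entropy against a quadratic form of small Frobenius norm is familiar from mean-field approximation~\cite{bm}. In a related direction, Frick et al.~\cite{frick} recently proved that triangulations of real projective space need superpolynomially many vertices. Theorem~\ref{thm:main} places no restriction on the number of vertices.

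\section{Proof of Theorem~\ref{thm:local}}

We work with a cone over the box complex. Let
\[
Z(G):=\{y\in\R^{V(G)} : uv\in E(G)\text{ whenever }y_uy_v<0\}.
\]
The vectors of $\ell_1$-norm one in $Z(G)$ form a geometric realization of $\mathsf B_0(G)$, with involution $y\mapsto-y$. Let $\tau(G)$ be the least $k$ for which there is a continuous odd map $f:Z(G)\to\R^k$ that vanishes only at $0$. Then $\tau(G)=\ind(\mathsf B_0(G))+1$, and
\begin{equation}\label{eq:tau}
\tau(G)\le\tb(G)\le\tau(G)+1 .
\end{equation}
The first inequality is from~\cite{mz}, and the second holds because $\mathsf B(G)\subseteq\mathsf B_0(G)$. For $W\subseteq V(G)$ we abbreviate $\tau(W):=\tau(G[W])$, with $\tau(\emptyset)=0$.

If $y\in Z(G)$, then $y|_W\in Z(G[W])$. Concatenating two maps therefore shows that
\begin{equation}\label{eq:sub}
\tau(W_1\cup W_2)\le\tau(W_1)+\tau(W_2).
\end{equation}
If $W$ is independent, then the sum of the coordinates shows that $\tau(W)\le1$. Hence $\tau(W)\le2$ if $G[W]$ is bipartite.

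The next lemma is where $\tau$ behaves better than the chromatic number. It refers to the subgraphs induced by the bags, not to the torsos, and it makes no assumption on the adhesion.

\begin{lemma}\label{lem:tree}
If $G$ has a tree-decomposition $(T,(W_p)_{p\in V(T)})$ with $\tau(W_p)\le k$ for all $p$, then $\tau(G)\le2k+1$.
\end{lemma}

\begin{proof}
View $T$ as a metric space with edges of length one. For $y\in Z(G)\setminus\{0\}$, let $\pi(y)$ be the point $z$ of $T$ that minimizes
\[
\sum_{p\in V(T)}\big\|y|_{W_p}\big\|_1\,\dist(z,p)^2 .
\]
This expression is strictly convex along every path of $T$, so the minimizer is unique. By uniqueness and compactness of $T$, the map $\pi$ is continuous. Also $\pi(-y)=\pi(y)$.

For every node $p$, choose a continuous odd map $f_p:Z(G[W_p])\to\R^k$ that vanishes only at $0$, and put $\varphi_p(z):=\max\{0,1-\dist(z,p)\}$. Let $T_1,T_2$ be the color classes of $T$. For $j=1,2$ define $F_j(0):=0$ and
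\[
F_j(y):=\sum_{p\in T_j}\varphi_p(\pi(y))\,f_p(y|_{W_p})\qquad(y\neq0).
\]
These maps are odd and continuous, also at $0$. In each of the two sums at most one coefficient $\varphi_p(\pi(y))$ is nonzero.

It suffices to show that $y\mapsto(\sum_vy_v,F_1(y),F_2(y))$ vanishes only at $0$. Suppose that $y\ne0$ and $\sum_vy_v=0$. Then $y$ has entries of both signs, so its support induces a connected subgraph of $G$. The nodes whose bags meet the support thus form a subtree $T'$. We have $\pi(y)\in T'$, since moving a point outside $T'$ towards $T'$ decreases its distance to all nodes of $T'$. Take a node $p$ with $\varphi_p(\pi(y))>0$, say $p\in T_j$. Then $p\in V(T')$, so $y|_{W_p}\neq0$ and $F_j(y)\ne0$.
\end{proof}

Next we deal with parity. For $A\subseteq V(G)$, an \emph{$A$-path} is a path with two distinct ends in $A$ and no internal vertex in $A$.

\begin{lemma}[Geelen et al.~{\cite[Lemma~11]{geelen}}]\label{lem:Apaths}
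For every graph $G$, set $A\subseteq V(G)$ and integer $q\ge1$, either there are $q$ disjoint odd $A$-paths, or some set of at most $2q-2$ vertices meets all odd $A$-paths.
\end{lemma}

\begin{lemma}\label{lem:parity}
Let $\sigma(G)\le h$ and $q:=\binom{h+1}{2}$. Suppose that $G$ contains a subdivision of $K_{15q}$. Then there are a set $A$ of $6q$ of its branch vertices and a set $X$ of at most $2q-2$ vertices of $G$ that meets all odd $A$-paths in $G$.
\end{lemma}

\begin{proof}
Write $Q_{ab}$ for the path of the subdivision that joins the branch vertices $a$ and $b$. Note that $h+1\le2q$. Call a triple $\{x,y,z\}$ of branch vertices \emph{odd} if the cycle $Q_{xy}\cup Q_{yz}\cup Q_{zx}$ is odd.

Suppose that there are $q$ disjoint odd triples. Choose $h+1$ further branch vertices, and give each pair $a,b$ of them its own triple $\{x,y,z\}$. The routes $a,x,y,b$ and $a,x,z,y,b$ in the subdivision have different parities. Taking the odd one for each pair contradicts $\sigma(G)\le h$.

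Hence some set of $12q$ branch vertices contains no odd triple. Fix one of them, and classify all of them by the parity of their path to it, counting the fixed vertex as even. The larger class contains a set $A$ of size $6q$, and $Q_{ab}$ is even for all distinct $a,b\in A$. Let $F$ be the union of these paths.

By Lemma~\ref{lem:Apaths}, it remains to rule out $q$ disjoint odd $A$-paths $P_1,\dots,P_q$. Suppose they exist, and choose them with as few edges outside $F$ as possible. Let $S$ be the set of their $2q$ ends.

\medskip
\noindent\textbf{Claim.} \emph{For each $e\in S$ there is at most one $a\in A\setminus S$ such that the interior of $Q_{ae}$ meets $P_1\cup\dots\cup P_q$.}

\smallskip
Given such an $a$, let $v$ be the first vertex of $Q_{ae}$, starting from $a$, that lies on some $P_i$. It divides $P_i$ into two subpaths of different parities. One of them, together with the segment of $Q_{ae}$ from $a$ to $v$, is an odd $A$-path that could replace $P_i$. By minimality, the other subpath lies in $F$. It starts at $v$ and has no internal vertex in $A$, so it follows $Q_{ae}$ to $a$ or to $e$. As $a\notin S$, it ends at $e$. Thus $Q_{ae}$ contains the unique edge of $P_1\cup\dots\cup P_q$ at $e$. This determines $a$ and proves the claim.

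\medskip
Remove from $A\setminus S$ the at most $2q$ vertices described by the claim, and choose $h+1$ of the at least $2q$ that remain. Give each pair $a,b$ of them its own path $P_i$, say with ends $e,e'$. The paths $Q_{ae}\cup P_i\cup Q_{e'b}$ are odd and internally disjoint, again contradicting $\sigma(G)\le h$.
\end{proof}

We also need three known decomposition theorems.

\begin{theorem}\label{thm:known}
There is an absolute constant $C_0$ such that the following hold.
\begin{enumerate}
\item \emph{(Thomas~\cite{thomas})} Every graph has a tree-decomposition such that for every bag $W$ and every separation $(S,S')$ we have $|S\cap S'|\ge\min\{|S\cap W|,|S'\cap W|\}$.
\item \emph{(Erde and Wei{\ss}auer~\cite[Theorem~4]{ew})} Every graph with no subdivision of $K_m$ has a tree-decomposition in which every torso either has no $K_{2m^2}$-minor, or has fewer than $m^2$ vertices of degree at least $2m^4$.
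\item \emph{(\cite{gsw,dmw})} For $r\ge5$, every graph with no $K_r$-minor has a tree-decomposition in which every bag is the union of a set of at most $r^{C_0}$ vertices and two sets inducing subgraphs of treewidth at most $r^{C_0}$.
\end{enumerate}
\end{theorem}

Part (1) is the defining property of a lean tree-decomposition, applied to a single bag. Part (3) is a combination of two results. Gorsky, Seweryn and Wiederrecht~\cite[Theorem~1.1]{gsw} give a tree-decomposition in which every torso, after deleting $a$ apex vertices, is almost embeddable in a surface of Euler genus $g$ with $p$ vortices of width $w$, where $a,g,p,w\le r^{O(1)}$. By Dujmovi\'c, Morin and Wood~\cite{dmw}, such an almost embeddable graph has layered treewidth at most $(w+1)(2g+2p+3)$. In particular, it has a partition into layers of at most this treewidth in which every edge lies within one layer or joins consecutive layers. The even layers and the odd layers are the two sets in (3).

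\begin{proof}[Proof of Theorem~\ref{thm:local}]
Put $h:=\sigma(G)$, $q:=\binom{h+1}2$, $m:=15q$ and $r:=2m^2$. For a large enough absolute integer $C$, the number $D:=(2h)^C$ exceeds both $2m^4$ and $r^{C_0}$. Let $k\ge1$ be the maximum of $\tau(G')$ over all induced subgraphs $G'$ of maximum degree less than $D$. By~\eqref{eq:tau}, it suffices to prove $\tau(G)\le189k$.

Let $W\subseteq V(G)$. Each application of Lemma~\ref{lem:tree} costs a factor of at most $3$. Together with~\eqref{eq:sub}, this gives the following bounds in turn.
\begin{itemize}
\item If $G[W]$ has treewidth less than $D$, then $\tau(W)\le3k$.
\item If $G[W]$ has no $K_r$-minor, then $\tau(W)\le3(k+3k+3k)=21k$, by Theorem~\ref{thm:known}(3).
\item If $G[W]$ has no subdivision of $K_m$, then $\tau(W)\le3\max\{21k,k+k\}=63k$, by Theorem~\ref{thm:known}(2).
\end{itemize}

Now take a tree-decomposition of $G$ as in Theorem~\ref{thm:known}(1). By Lemma~\ref{lem:tree}, we are done once we show $\tau(W)\le63k$ for each of its bags $W$. We may assume that $G[W]$ contains a subdivision of $K_m$. Applying Lemma~\ref{lem:parity} in $G$ to this subdivision gives sets $A\subseteq W$ and $X$.

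Obtain $G^*$ from $G-X$ by adding a vertex $a^*$ with neighborhood $A\setminus X$. Every path in $G-X$ between two vertices of $A$ is a concatenation of $A$-paths, so it is even. Hence all cycles of $G^*$ through $a^*$ are even. In a $2$-connected non-bipartite graph every vertex lies on an odd cycle, so all blocks of $G^*$ that contain $a^*$ are bipartite. Let $U$ be the set of vertices other than $a^*$ in these blocks. Then $A\subseteq X\cup U$, the graph $G[U]$ is bipartite, and each component of $G-X-U$ has at most one neighbor in $U$.

Let $Y$ be the vertex set of such a component. The separation $(Y\cup N_G(Y),\,V(G)\setminus Y)$ has order at most $|X|+1<2q$, and its second side contains the $6q$ vertices of $A\subseteq W$. By the choice of the decomposition, $|Y\cap W|<2q$. Thus $W\setminus(X\cup U)$ induces a graph of maximum degree less than $D$, and so does $W\cap X$. By~\eqref{eq:sub} we get $\tau(W)\le k+k+2\le63k$, as required.
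\end{proof}

\section{Proofs of Theorems~\ref{thm:degree} and~\ref{thm:main}}

We begin with the topological tool. Given a finite set $V$, let $\Omega$ be the simplex of probability vectors $x=(x^+,x^-)$ on $V\times\{+,-\}$, with the involution $\nu(x^+,x^-):=(x^-,x^+)$.

\begin{lemma}\label{lem:morse}
Let $\Phi$ be a smooth $\nu$-invariant function on a neighborhood of $\Omega$ that is negative at all fixed points of $\nu$ in $\Omega$. Suppose that at every point of $\Omega$, the Hessian of $\Phi$ is negative semidefinite on some subspace of codimension at most $k$. Then every compact $\nu$-invariant set $K\subseteq\Omega$ on which $\Phi$ is positive satisfies $\ind(K)\le k$.
\end{lemma}

\begin{proof}
Shrinking $K$ slightly towards the barycenter of $\Omega$ is equivariant and keeps $\Phi$ positive. So we may assume that $K$ lies in the relative interior $\Omega^\circ$. On $\Omega^\circ$ put $\Psi(x):=\Phi(x)+\eta\sum_i\log x_i$. Choose $\eta>0$ and $a>0$ so small that $\Psi\ge3a$ on $K$. The added term is strictly concave, so at every point the Hessian of $\Psi$ along $\Omega^\circ$ has at most $k$ nonnegative eigenvalues.

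Since $\Psi\le\Phi$, the involution is free on $\{\Psi>0\}$. The quotient $M:=\{\Psi>0\}/\nu$ is a manifold that is locally isometric to $\Omega^\circ$, and $\Psi$ descends to a bounded function on $M$. The set $M_a:=\{\Psi\ge a\}/\nu$ is compact, because $\Psi$ tends to $-\infty$ at the boundary of $\Omega$.

By~\cite[Corollary~6.8]{milnor}, there is a function $\Psi'$ on $M$ without degenerate critical points such that $|\Psi'-\Psi|<a/2$ and such that the second derivatives of $\Psi'$ and $\Psi$ are as close as we wish on $M_a$. We may thus assume that on $M_a$ the Hessian of $\Psi'$ also has at most $k$ nonnegative eigenvalues. Pick a regular value $a'\in(3a/2,5a/2)$ of $\Psi'$. Then $M':=\{\Psi'\ge a'\}$ is a compact subset of $M_a$ that contains $K/\nu$.

All critical points of $-\Psi'$ in $M'$ have Morse index at most $k$. Hence $M'$ is homotopy equivalent to a CW complex of dimension at most $k$~\cite[\S3]{milnor}. By cellular approximation, the map $M'\to\R P^\infty$ that classifies the double cover of $M'$ is homotopic to a map into $\R P^k$. This map lifts to an equivariant map from the double cover to $S^k$, which we restrict to $K$.
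\end{proof}

For a graph $G$ on $V$, define the symmetric matrix $N$ by $N_{uv}=0$ if $uv\in E(G)$ and $N_{uv}=1$ otherwise. In particular, $N_{vv}=1$. By the Motzkin--Straus theorem~\cite{ms}, every probability vector $\mu$ on $V$ satisfies
\begin{equation}\label{eq:ms}
1/\omega(G)\le\mu^{\mathsf T}N\mu\le1 .
\end{equation}
If $\mu^{\mathsf T}N\mu$ is small, then $\mu$ lives on a very dense part of $G$. The next lemma shows that such a distribution cannot have much entropy, since otherwise a large subdivision could be built greedily.

\begin{lemma}\label{lem:entropy}
Let $\sigma(G)\le h$, let $\mu$ be a probability vector on $V(G)$, and put $s:=\mu^{\mathsf T}N\mu$. Then for every $\delta\in(0,1)$,
\[
\sum_v\mu_v\log\frac1{\max\{\mu_v,\delta\}}\ \le\ \log(60h^2s)+3+10\sqrt s\,\log\frac1\delta .
\]
\end{lemma}

\begin{proof}
Note that $hs\ge1$ by~\eqref{eq:ms}.

\medskip
\noindent\textbf{Claim.} \emph{For every $\beta\ge10\sqrt s$, the set $L:=\{v:\mu_v<\beta^3/(60h^2s)\}$ satisfies $\mu(L)<\beta$.}

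\smallskip
Suppose that $m:=\mu(L)\ge\beta$, so that $\beta\le1$. Put $n:=h^2s/\beta^2$. Then $h+1\le2n$, and any set of at most $6n$ vertices of $L$ has mass at most $\beta/10\le m/10$.

Let $L'$ be the set of $v\in L$ with $\mu(L\setminus N_G(v))\le m/10$. Since
\[
\sum_{v\in L}\mu_v\,\mu(L\setminus N_G(v))\le s\le m^2/100,
\]
we have $\mu(L')\ge0.9m$. Draw $h+1$ distinct vertices of $L'$ one after another, each with probability proportional to $\mu$ among those not yet drawn. At every step the available mass is at least $0.8m$. The expected number of non-adjacent pairs is therefore at most
\[
\binom{h+1}{2}\frac{s}{(0.8m)^2}\le2n .
\]
Fix an outcome with at most $2n$ non-adjacent pairs.

We join these pairs $u,v$ in turn by paths $uabv$, where $a,b\in L'$ have not been used before. At most $6n$ vertices are ever used, so the unused part of $L'$ always has mass at least $0.8m$. Requiring adjacency to one given vertex of $L'$ excludes mass at most $0.1m$. We can thus choose $a$ adjacent to $u$, and then $b$ adjacent to $a$ and $v$. The result is a subdivision of $K_{h+1}$ whose paths have length one or three. This contradiction proves the claim.

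\medskip
Let $v$ have distribution $\mu$ and put $Y:=\log(1/\max\{\mu_v,\delta\})$, so that $Y\le\log(1/\delta)$. Let $y_0:=\log(60h^2s)>0$. For $y\ge0$, the claim with $\beta=\max\{e^{-y/3},10\sqrt s\}$ gives $\Pr(Y>y_0+y)\le e^{-y/3}+10\sqrt s$. Hence
\[
\mathbb E\,Y\le y_0+\int_0^{\log(1/\delta)}\big(e^{-y/3}+10\sqrt s\big)\,dy\le y_0+3+10\sqrt s\,\log\frac1\delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Let $V:=V(G)$, $\delta:=D^{-6}$ and $\ell:=\log(1/\delta)=6\log D$. For $x\in\Omega$ put
\[
\mu:=x^++x^-,\qquad s:=\mu^{\mathsf T}N\mu,\qquad b:=(x^+)^{\mathsf T}Nx^- .
\]
Then $1/\omega\le s\le1$ and $0\le b\le s/2$. The set $K:=\{x\in\Omega:b=0\}$ is a geometric realization of $\mathsf B_0(G)$, whereas $b=s/4$ at the fixed points of $\nu$. Define
\begin{align*}
H(x)&:=-\sum_ix_i\log(x_i+\delta),\\
\lambda(s)&:=10+2\log(hs)+10\ell\sqrt s,\\
g(s,b)&:=1+\log(2s)-4\lambda(s)\,b/s,
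\end{align*}
and let $\Phi(x):=H(x)+g(s,b)$. This function is $\nu$-invariant and smooth on a neighborhood of $\Omega$. On $\Omega$ we have $10\le\lambda\le10+62\log D$. We check the hypotheses of Lemma~\ref{lem:morse}.

\medskip
\noindent\textbf{Claim 1.} \emph{$\Phi$ is positive on $K$ and negative at the fixed points of $\nu$.}

\smallskip
We have $\sum_ix_i^2\le\sum_v\mu_v^2\le s$ and $\delta\le s$. Jensen's inequality gives
\[
H(x)\ge-\log\Big(\sum_ix_i^2+\delta\Big)\ge-\log(2s),
\]
so $\Phi\ge1$ on $K$. At a fixed point, $x_v^\pm+\delta\ge\frac12\max\{\mu_v,\delta\}$, and Lemma~\ref{lem:entropy} yields
\[
\Phi(x)\le\log2+\log(60h^2s)+3+10\ell\sqrt s+1+\log(2s)-\lambda(s)=\log240-6<0 .
\]
This proves Claim~1.

\medskip
\noindent\textbf{Claim 2.} \emph{At every $x\in\Omega$, the Hessian of $\Phi$ is negative semidefinite on a subspace of codimension at most $4+2304\,\lambda(s)^2/s$.}

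\smallskip
Fix $x$. Call $v$ \emph{heavy} if $\mu_v\ge\delta$ and \emph{light} otherwise, and put $w_v:=2\max\{\mu_v,\delta\}$. For a direction $\xi=(\xi^+,\xi^-)$, define $\zeta$ by $\xi_v^\pm=\sqrt{w_v}\,\zeta_v^\pm$. The second derivative of $z\mapsto-z\log(z+\delta)$ is at most $-1/(z+\delta)$, and $x_v^\pm+\delta\le w_v$. Therefore
\begin{equation}\label{eq:H}
\nabla^2H(\xi,\xi)\le-\|\zeta\|_2^2 .
\end{equation}

We restrict $\xi$ by the four linear conditions
\[
\langle\nabla s,\xi\rangle=\langle\nabla b,\xi\rangle=0,\qquad\sum_{v\text{ light}}\xi_v^+=\sum_{v\text{ light}}\xi_v^-=0 .
\]
By the first two and the chain rule, the second derivative of $g(s,b)$ in direction $\xi$ is
\begin{equation}\label{eq:g}
\sum_{\alpha,\alpha'\in\{+,-\}}r_{\alpha\alpha'}\,(\xi^\alpha)^{\mathsf T}N\xi^{\alpha'},
\end{equation}
where $r_{++}=r_{--}=2g_s$ and $r_{+-}=r_{-+}=2g_s+g_b$. The partial derivatives are
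\[
g_b=-\frac{4\lambda}s,\qquad g_s=\frac1s+\frac{4b(\lambda-s\lambda')}{s^2}.
\]
Since $0\le s\lambda'=2+5\ell\sqrt s\le\lambda$ and $b\le s/2$, we have $0\le g_s\le3\lambda/s$. Thus $|r_{\alpha\alpha'}|\le\rho:=6\lambda/s$.

By the last two conditions on $\xi$, the value of~\eqref{eq:g} does not change if we subtract $1$ from every entry $N_{uv}$ for which $u$ or $v$ is light. After this subtraction, such an entry is $-1$ if $uv$ is an edge and $0$ otherwise. Hence~\eqref{eq:g} equals $\zeta^{\mathsf T}(P+Q)\zeta$, where $P$ and $Q$ are the symmetric matrices whose only nonzero entries are
\begin{align*}
P_{(u,\alpha),(v,\alpha')}&=r_{\alpha\alpha'}\sqrt{w_uw_v}\,N_{uv}&&\text{for $u$ and $v$ heavy},\\
Q_{(u,\alpha),(v,\alpha')}&=-r_{\alpha\alpha'}\sqrt{w_uw_v}&&\text{for $uv\in E(G)$ with $u$ or $v$ light}.
\end{align*}
Each row of $Q$ has at most $2D$ nonzero entries, each of absolute value at most $2\rho\sqrt\delta$. As $\rho\le6\lambda D$ and $D\ge10^5$, the operator norm of $Q$ is at most
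\[
4D\rho\sqrt\delta\le\frac{24(10+62\log D)}{D}\le\frac12 .
\]
The squared Frobenius norm of $P$ is at most
\[
4\rho^2\sum_{u,v}4\mu_u\mu_vN_{uv}=16\rho^2s=576\lambda^2/s .
\]
So $P$ has at most $2304\lambda^2/s$ eigenvalues greater than $\frac12$. Require in addition that $\zeta$ be orthogonal to the corresponding eigenvectors. Then $\zeta^{\mathsf T}(P+Q)\zeta\le\|\zeta\|_2^2$, which together with~\eqref{eq:H} proves Claim~2.

\medskip
The function $s\mapsto(10+2\log(hs))^2/s$ is decreasing for $s\ge1/h$. Since $s\ge1/\omega\ge1/h$, we have
\[
\frac{\lambda(s)^2}{s}\le\frac{2(10+2\log(hs))^2}{s}+200\ell^2\le2\omega\big(10+2\log(h/\omega)\big)^2+7200\log^2D
\]
throughout $\Omega$. Lemma~\ref{lem:morse} now gives $\ind(\mathsf B_0(G))=O(\omega\log^2(2h/\omega)+\log^2D)$, and~\eqref{eq:tau} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h:=\sigma(G)\ge\omega$, and let $G'$ and $C$ be as in Theorem~\ref{thm:local}. We may take $C$ to be an integer with $C\ge17$, so that $D:=(2h)^C\ge\max\{h,10^5\}$. Theorem~\ref{thm:degree} applied to $G'$ gives
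\[
\tb(G)\le190\tb(G')=O\big(\omega\log^2(2h/\omega)+\log^2(2h)\big).
\]
Since $\log(2h/\omega)>\frac12$ and $\log\omega\le\sqrt\omega$, we have
\[
\log(2h)=\log(2h/\omega)+\log\omega\le3\sqrt\omega\,\log(2h/\omega).
\]
Hence $\tb(G)=O(\omega\log^2(2h/\omega))$, as claimed.
\end{proof}

\section{Kneser graphs and the zig-zag number}

It remains to give the two examples.

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
For (1), let $\mathcal H$ be the disjoint union of $a$ copies of the complete $k$-uniform hypergraph on $3k-1$ points. Let $G$ be the graph on its hyperedges in which disjoint hyperedges are adjacent. Then $\omega(G)=2a$ and $|V(G)|\le a2^{3k-1}\le\omega\,2^{6t/\omega}$. To make $\mathcal H$ two-colorable one must delete $k+1$ points from each copy. So the Dol'nikov--K\v{r}\'{\i}\v{z} bound equals $t$, and $\tb(G)\ge t$ by~\cite{mz}.

For (2), put $n:=3r^6$ and choose $2n$ subsets of $\{1,\dots,n\}$ of size $r$, independently and uniformly at random. Call two of them \emph{bad} if they share at least two points. Call three of them \emph{bad} if their three pairwise intersections have distinct representatives. The expected number of bad pairs and triples is at most
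\[
\binom{2n}2\binom n2\Big(\frac rn\Big)^4+\binom{2n}3n^3\Big(\frac rn\Big)^6\le r^4+\tfrac43r^6<n .
\]
After deleting sets, we therefore obtain a family of $n$ sets with no bad pair or triple.

Independently for each set of the family, give its points independent uniform signs, and join all points of opposite signs. The union $G$ of these complete bipartite graphs is triangle-free, since a triangle would yield a bad pair or triple.

Fix a linear order of the points. The number of sign changes along one set is binomial with parameters $r-1$ and $\frac12$. By Hoeffding's inequality, it is at most $(r-1)/4$ with probability at most $e^{-(r-1)/8}$. For large $r$ we have $n!\,e^{-n(r-1)/8}<1$. Hence the signs can be chosen so that, in every linear order, some set has more than $(r-1)/4$ sign changes.

Given a proper coloring of this graph $G$, order the vertices by color, breaking ties arbitrarily. Some set then contains a sequence of at least $r/4$ vertices with alternating signs. Its terms in odd positions are adjacent to its terms in even positions. In particular consecutive terms are adjacent, so their colors increase strictly. Thus $\zig(G)\ge r/4$.
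\end{proof}

\end{document}
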